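\documentclass[12pt]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue}

\newcommand{\QCoh}{\mathbf{QCoh}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\GCoh}{\mathbf{GCoh}}
\newcommand{\Db}{\mathbf{D}^b_{\mathrm{coh}}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
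\newcommand{\N}{\mathcal{N}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}{\infty}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Good filtrations and the $K$-theory of crystals]{Good filtrations and the $K$-theory of crystals along derived foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To\"en and Vezzosi proved a Grothendieck-Riemann-Roch (GRR) formula for the coherent crystals along a derived foliation that admit a good filtration. Their formula holds modulo phantom classes, and they left open whether good filtrations exist. We prove that on a smooth variety good filtrations always exist and phantom classes always vanish, however singular the foliation is. Both facts follow from a computation of the entire algebraic $K$-theory of crystals. For this we extend Quillen's theorem on filtered rings to sheaves of dg-algebras whose associated graded is regular only fibre by fibre. On singular schemes both facts are false, and for $\D$-modules on local complete intersections we identify the two obstructions with the cokernel and the kernel of $K_0(X)\to G_0(X)$. We deduce a GRR formula in all degrees of $K$-theory, with no hypothesis on filtrations.
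\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A derived foliation $\F$ on a derived scheme $X$, in the sense of To\"en and Vezzosi \cite{tvRH}, has a filtered sheaf of dg-algebras $\D_\F$ of differential operators along its leaves. The perfect $\D_\F$-modules are called \emph{coherent crystals}, and they form a stable $\s$-category $\Coh(\F)$. In \cite{tv} the same authors attach a characteristic cycle to a coherent crystal equipped with a \emph{good filtration}, and they show that characteristic cycles commute with proper quasi-smooth direct images.

Two problems are left open in \cite[Introduction and \S 5.2]{tv}. The first is whether every coherent crystal has a good filtration. The second is whether the characteristic cycle depends on the filtration. The zero crystal carries non-trivial good filtrations, called \emph{phantoms}, and so the cycle is only defined in the quotient $K_0^{red}(T^*\F)$ of $K_0(T^*\F)$ by their classes. For smooth foliations on smooth varieties both problems are solved by Quillen's theorem on filtered rings. Its proof uses abelian categories of modules over regular noetherian rings. When $\F$ is singular, $\D_\F$ has cohomology in positive degrees, and this cohomology is in general neither noetherian nor flat over $H^0$.

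The purpose of this paper is to solve both problems. We do so by computing the $K$-theory of crystals. Let $\Ind_\F=\D_\F\otimes_{\OO_X}-$ be the induction $\s$-functor, and let $\GCoh(\F)$ be the thick subcategory of quasi-coherent crystals generated by the $\Ind_\F(M)$, for $M$ a complex with bounded coherent cohomology. When $X$ is smooth, $\GCoh(\F)=\Coh(\F)$.

\medskip

\noindent\textbf{Theorem A.} For every derived scheme $X$ and every derived foliation $\F$ on $X$, induction is an equivalence of spectra
$$G(X)\simeq K(\GCoh(\F)).$$
In particular, $K(X)\simeq K(\Coh(\F))$ if $X$ is smooth.

\medskip

Nothing is assumed about the singularities of $\F$ or the amplitude of its cotangent complex. We also show that the two problems above are governed exactly by the cokernel and the kernel of $K_0(X)\to K_0(\Coh(\F))$. This gives our second result.

\medskip

\noindent\textbf{Theorem B.} Let $\F$ be a derived foliation on a smooth variety $X$. Every coherent crystal along $\F$ is a finite cell crystal and admits a good filtration. Its characteristic cycle is independent of the filtration as an element of $K_0(T^*\F)$, and determines its class in $K_0(\Coh(\F))$.

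\medskip

Theorem B fails on singular schemes, and the failure can be measured. Say that a derived foliation on a quasi-smooth $X$ is \emph{transverse to the singularities} if $\mathcal{H}^1(\T_\F)\to\mathcal{H}^1(\T_X)$ is surjective. This holds for the tautological foliation, whose crystals are the derived $\D$-modules, and more generally for every foliation pulled back from a smooth variety.

\medskip

\noindent\textbf{Theorem C.} Let $X$ be quasi-smooth and let $\F$ be transverse to the singularities. Then $K(\Coh(\F))\simeq G(X)$. A coherent crystal admits a good filtration if and only if its class lies in the image of the Cartan map $K_0(X)\to G_0(X)$. The group of phantom classes in $K_0(T^*\F)$ is isomorphic to the kernel of the Cartan map.

\medskip

For instance, the quadric cone $xy=z^2$ carries coherent $\D$-modules with no good filtration, and on a nodal cubic the characteristic cycle does depend on the filtration. Nevertheless Theorem A assigns a class in $G_0(X)$ to all such crystals. It yields a GRR formula for them, which holds in every degree of $K$-theory (Theorem \ref{tgrr}).

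Theorem A is a case of a general statement on filtered algebras (Theorem \ref{tmain}). The main point of its proof is a d\'evissage, saying that phantoms have the same $K$-theory as graded modules over $\Sym_{\OO_X}(\T_\F)$. The d\'evissage theorem for coconnective algebras does not apply to this sheaf (Example \ref{ejump}), but it does apply to its fibres. Since $\D_\F$ is not $\OO_X$-linear it has no fibres. We can still filter phantoms by their supports, and we compare each layer with the graded modules over a polynomial ring. The number of variables of this ring jumps from point to point, and the ring disappears from the final answer.

\medskip

\noindent\textbf{Related works.} For ordinary filtered rings the result is Quillen's \cite[\S 6, Thm.~7]{qu}. For $\D$-modules on smooth varieties see Hodges \cite{ho} and Patel \cite{pa}, and see Laumon \cite{la} for the GRR formula. The case of smooth foliations on smooth varieties is noted in \cite[\S 7.2]{tv}. We follow the known strategy of deducing Quillen's theorem from the localization sequence of the Rees algebra, as in \cite{lvv}. The essential external input is the d\'evissage theorem of Burklund and Levy \cite{bl}, from which the case $X=\Spec k$ follows quickly; further d\'evissage theorems are in \cite{ef}. The proof of Theorem C uses the operators of Eisenbud \cite{ei}, in the spirit of \cite{ag}. For the tautological foliation, the equivalence with $G(X)$ is what one would predict from Kashiwara's lemma and the expected comparison of crystals with the $\D$-modules of \cite{gr,be}. We do not use that comparison.

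\medskip

The paper has six sections. Section 1 introduces a class of filtered algebras and their categories of modules, and Section 2 proves Quillen's theorem for them. Section 3 applies it to crystals. Section 4 treats good filtrations and phantoms, Section 5 contains the GRR formula, and the last section gives examples and applications.

\medskip

\noindent\textbf{Comments.} We do not compute $K(\Coh(\F))$ on a singular $X$ outside the setting of Theorem C. In general it is neither $K(X)$ nor $G(X)$, because nil-terms appear (\S\,\ref{snil}). In that generality we only prove Theorem A and the criterion of Proposition \ref{pobs}. Our good filtrations are obtained from a $K$-theoretic argument, and are not canonical.

\medskip

\noindent\textbf{Notations and conventions.} We keep the conventions of \cite{tv}: $k$ is a field of characteristic zero and derived schemes are of finite presentation over $k$. In Sections 1 and 2, apart from Example \ref{ejump}, $k$ may be any commutative ring and $X$ any noetherian derived $k$-scheme of finite Krull dimension.

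Degrees are cohomological and functors are derived. An object is \emph{coconnective} if its cohomology lies in degrees $\geq 0$. We write $[E,E']$ for $H^0\RHom(E,E')$. A subcategory is \emph{generated} by some objects if it is the smallest thick subcategory containing them. The $\s$-category of complexes on $X$ with bounded coherent cohomology is $\Db(X)$, and a \emph{coherent sheaf} is an object of its heart. The letter $K$ denotes non-connective $K$-theory. We set $K(X)=K(\Perf(X))$ and $G(X)=K(\Db(X))$. By \cite{ba,agh}, $G(X)$ is Quillen's $G$-theory of the classical truncation of $X$.

\section{Filtered algebras and induced modules}

In this section we isolate the properties of $\D_\F$ that will be used, and we define the categories whose $K$-theory is to be compared.

\subsection{Filtered objects}\label{sfil}

An increasingly filtered complex $E=(F^nE)_{n\in\ZZ}$ is the same as a graded $k[t]$-module, with $t$ of weight $1$. Its underlying object is $E^u=\colim_n F^nE$, and its associated graded is $\Gr(E)=E\otimes_{k[t]}k$.

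Let $\A$ be a filtered dg-algebra, or a sheaf of such on $X$, and put $S=\Gr(\A)$. Restriction of scalars along $\A\to S$ gives an $\s$-functor $\iota$ from graded $S$-modules to filtered $\A$-modules. One has $F^n(\iota N)=N_n$, and the transition maps of $\iota N$ are zero. The right adjoint of $\iota$ is $\iota^!=\RHom_{k[t]}(k,-)$, so that
\begin{equation}\label{eshriek}
(\iota^!E)_n\simeq \mathrm{fib}(F^nE\longrightarrow F^{n+1}E).
\end{equation}

\subsection{Fibrewise regular algebras}

\begin{df}\label{dreg}
A sheaf of filtered dg-algebras $\A$ on $X$ is \emph{fibrewise regular} if $F^n\A=0$ for $n<0$, $F^0\A=\OO_X$, and the following hold.
\begin{enumerate}
\item $S=\Gr(\A)$ is a quasi-coherent graded $\OO_X$-algebra, with unit the inclusion of $S_0$. For every coherent sheaf $M$, the complex $S\otimes_{\OO_X}M$ is coconnective.
\item For every point $x\in X$, the graded ring $P_x=H^0(S\otimes_{\OO_X}\kappa(x))$ is left noetherian of finite global dimension, and every $H^j(S\otimes_{\OO_X}\kappa(x))$ is a flat right $P_x$-module.
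\end{enumerate}
\end{df}

Note that $\OO_X$ is central in $S$ but need not be central in $\A$. The next example shows why condition (2) is imposed only on fibres.

\begin{ex}\label{ejump}
Let $\F$ be the derived foliation of $X=\mathbb{A}^1$ by the fibres of $z\mapsto z^2$. Then $\T_\F$ is the complex $\OO_X\xrightarrow{2z}\OO_X$ in degrees $0$ and $1$. For $S=\Sym_{\OO_X}(\T_\F)$ one finds that $H^0(S)=\OO_X$, while $H^1(S)$ is an infinite sum of skyscraper sheaves at the origin. Thus $H^*(S)$ is not noetherian, and the tor-amplitude hypothesis of \cite[Thm.~1.1]{bl} fails for $S$. On the other hand $P_x=\kappa(x)$ for $x\neq 0$, the ring $P_0$ is a polynomial ring in one variable, and condition (2) holds at every point.
\end{ex}

\subsection{Induced modules}\label{sind}

Until the end of Section 2 we fix a fibrewise regular $\A$. All modules over $\A$, $S$ or $\A^u$ are left modules that are quasi-coherent over $\OO_X$.

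For $M\in\QCoh(X)$ and $n\in\ZZ$, we define a filtered $\A$-module $I_nM$, a graded $S$-module $J_nM$ and an $\A^u$-module $IM$ by
$$F^m(I_nM)=F^{m-n}\A\otimes_{\OO_X}M,\qquad (J_nM)_m=S_{m-n}\otimes_{\OO_X}M,$$
$$IM=\A^u\otimes_{\OO_X}M.$$
The complex $F^m(I_nM)$ is a finite extension of the complexes $S_l\otimes_{\OO_X}M$, so it is quasi-coherent. We have $(I_nM)^u=IM$, and a cofibre sequence, functorial in $M$,
\begin{equation}\label{econe}
I_{n+1}M\longrightarrow I_nM\longrightarrow \iota J_nM .
\end{equation}
By adjunction,
\begin{equation}\label{eadj}
\begin{aligned}
\RHom(I_nM,E)&\simeq\RHom_X(M,F^nE),\\
\RHom(J_nM,N)&\simeq\RHom_X(M,N_n),\\
\RHom(\iota J_nM,E)&\simeq\RHom_X(M,(\iota^!E)_n).
\end{aligned}
\end{equation}

\begin{df}
Let $\B$ be either $\Perf(X)$ or $\Db(X)$. We denote by
$$\Cc^{\fil}(\B),\qquad \Cc^{\gr}(\B),\qquad \Cc(\B),\qquad \Ph(\B)$$
the $\s$-categories generated respectively by the objects $I_nM$, $J_nM$, $IM$ and $\iota J_nM$, for $M\in\B$ and $n\in\ZZ$. When $\B=\Db(X)$ we drop it from the notation.
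\end{df}

By (\ref{econe}) we have $\Ph(\B)\subset\Cc^{\fil}(\B)$. On a singular $X$ the objects of $\Cc^{\fil}$ need not be compact. The following bound will serve instead.

\begin{lem}\label{lbound}
For every $E\in\Cc^{\fil}$ there is an integer $a$ such that all the complexes $F^mE$ have their cohomology in degrees $\geq a$. The same holds for the weight pieces of an object of $\Cc^{\gr}$.
\end{lem}

\begin{proof}
The property is stable under shifts, cones and retracts, and $\Db(X)$ is generated by coherent sheaves. For a coherent sheaf $M$, it holds for $I_nM$ and $J_nM$ with $a=0$, by Definition \ref{dreg}(1).
\end{proof}

\section{Quillen's theorem for fibrewise regular algebras}

In this section we prove that $I$ induces an equivalence $G(X)\simeq K(\Cc)$. We use two localization sequences. The first forgets the filtration, and the second passes to a generic point of the support.

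\subsection{Recollections on $K$-theory}

A sequence $\N\to\E\to\E'$ of small idempotent complete stable $\s$-categories is \emph{exact} if $\N$ is a thick subcategory of $\E$ and $\E'$ is the idempotent completion of $\E/\N$. Non-connective $K$-theory takes exact sequences to fibre sequences and commutes with filtered colimits \cite{bgt}. In particular it is additive on semi-orthogonal decompositions and on cofibre sequences of exact $\s$-functors. We need two further results.

\begin{thm}[Burklund-Levy]\label{tbl}
Let $\Phi:\E\to\E'$ be an exact $\s$-functor between small idempotent complete stable $\s$-categories, whose image generates $\E'$. Assume that $\E$ has a bounded t-structure with noetherian heart, and that $\Phi$ induces equivalences on the mapping spaces between objects of the heart. Then $K(\E)\to K(\E')$ is an equivalence.
\end{thm}

In non-negative degrees this is \cite[Thm.~1.3]{bl}. By \cite[Lem.~3.12]{bl}, $\E'$ has a bounded t-structure with noetherian heart, so the negative $K$-groups of both sides vanish by \cite[Thm.~1.2]{agh}.

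\begin{thm}[Thomason {\cite[Thm.~2.1]{th}}]\label{tth}
Let $\E_0$ be a strictly full stable subcategory of a small stable $\s$-category $\E$, and assume that $\E_0$ generates $\E$. An object of $\E$ belongs to $\E_0$ if and only if its class lies in the image of $K_0(\E_0)\to K_0(\E)$.
\end{thm}

Here $K_0(\E_0)$ is the ordinary Grothendieck group. We will recognize exact sequences by the following standard criterion.

\begin{lem}\label{lquot}
Let $\phi:\E\to\E'$ be an exact $\s$-functor between small idempotent complete stable $\s$-categories, whose image generates $\E'$. Let $\N\subset\E$ be a thick subcategory killed by $\phi$. Assume that $\E$ is generated by objects $Q$ admitting a cofiltered system of morphisms $Q_\alpha\to Q$, with cones in $\N$, such that
$$\colim_\alpha\,[Q_\alpha,E]\longrightarrow[\phi Q,\phi E]$$
is bijective for all $E\in\E$. Then $\N\to\E\to\E'$ is exact, and $\N$ is the kernel of $\phi$.
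\end{lem}

\begin{proof}
For such a $Q$, the map $[Q,E]_{\E/\N}\to[\phi Q,\phi E]$ is surjective by hypothesis. An element of its kernel is a fraction $Q\xrightarrow{a}E'\leftarrow E$ with $\phi(a)=0$. The hypothesis for $E'$ shows that $a$ vanishes on some $Q_\alpha$, and thus $a=0$ in $\E/\N$. So the map is bijective for all $E$. As the objects $Q$ generate, $\E/\N\to\E'$ is fully faithful, and both assertions follow.
\end{proof}

\subsection{Forgetting the filtration}

In this subsection $\B$ is either $\Perf(X)$ or $\Db(X)$.

\begin{prop}\label{psod}
The $\s$-functors $I_n$ and $J_n$ induce equivalences
$$\bigoplus_{n\in\ZZ}K(\B)\simeq K(\Cc^{\fil}(\B)),\qquad \bigoplus_{n\in\ZZ}K(\B)\simeq K(\Cc^{\gr}(\B)).$$
\end{prop}

\begin{proof}
By (\ref{eadj}), $\RHom(I_nM,I_mM')\simeq\RHom_X(M,F^{n-m}\A\otimes_{\OO_X}M')$. This vanishes for $n<m$, and equals $\RHom_X(M,M')$ for $n=m$. Thus each $I_n$ is fully faithful, and the $I_n(\B)$ with $|n|\leq r$ form a semi-orthogonal decomposition of the subcategory they generate. We conclude by additivity and by taking the colimit over $r$. The graded case is identical.
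\end{proof}

We will write $K_i(\Cc^{\fil}(\B))=K_i(\B)[q,q^{-1}]$, where $q^n$ marks the summand coming from $I_n$.

\begin{prop}\label{pforget}
The sequence
$$\Ph(\B)\longrightarrow\Cc^{\fil}(\B)\xrightarrow{\ (-)^u\ }\Cc(\B)$$
is exact, and $\Ph(\B)$ consists of all the objects $E$ with $E^u\simeq0$.
\end{prop}

\begin{proof}
Clearly $(\iota N)^u\simeq 0$. We apply Lemma \ref{lquot} to $Q=I_nM$ and to the system of the $I_mM$, for $m\geq n$. The cones lie in $\Ph(\B)$ by (\ref{econe}). By (\ref{eadj}) we must show that
$$\colim_m\,[M,F^mE]\longrightarrow[M,\colim_mF^mE]$$
is bijective for $E\in\Cc^{\fil}(\B)$. If $M$ is perfect, this holds by compactness. If $M\in\Db(X)$, then $M$ is almost perfect, so $[M,-]$ commutes with filtered colimits of complexes that are uniformly bounded below. Lemma \ref{lbound} provides such a bound.
\end{proof}

\subsection{Passing to a generic point}

From now on $\B=\Db(X)$. For a closed subset $Z\subset X$, let $\Cc_Z^{\gr}$ and $\Ph_Z$ be generated respectively by the $J_nM$ and by the $\iota J_nM$, for $M$ a coherent sheaf supported on $Z$.

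For a point $x\in X$, the constructions of \S\,\ref{sind} also make sense for the stalk $\A_x$, with $\OO_{X,x}$-modules in place of $\QCoh(X)$. Let $\Cc^{\gr}_{(x)}$ be the category of graded $S_x$-modules generated by the $J_n\kappa(x)$. Let $\Ph_{(x)}$ be the category of filtered $\A_x$-modules generated by the $\iota J_n\kappa(x)$.

\begin{lem}\label{ldeligne}
Let $M$ be a coherent sheaf, and let $V\in\QCoh(X)$ be bounded below. Let $M'$ run over the coherent subsheaves of $M$ with $M'_x=M_x$. Then
$$\colim_{M'}\,[M',V]\longrightarrow[M_x,V_x]_{\OO_{X,x}}$$
is bijective.
\end{lem}

\begin{proof}
Let $X_0$ be the classical truncation of $X$. As $\OO_{X_0}$ is almost perfect over $\OO_X$, the complex $\mathbb{R}\mathcal{H}om_{\OO_X}(\OO_{X_0},V)$ is quasi-coherent and bounded below, and its formation commutes with stalks. By adjunction we may therefore assume that $X$ is an ordinary noetherian scheme.

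Represent $V$ by a bounded below complex of injective quasi-coherent sheaves. Their stalks are injective modules. So it is enough to show that
$$\colim_{M'}\Hom(M',W)\longrightarrow\Hom(M_x,W_x)$$
is bijective for a quasi-coherent sheaf $W$. If $M'\to W$ vanishes at $x$, its kernel belongs to our system, and this proves injectivity. Any map $M_x\to W_x$ extends to an open neighbourhood $U$ of $x$. By Deligne's formula \cite[Appendix, Prop.~4]{ha}, it then extends to a map $\mathcal{I}^rM\to W$ for some $r$, where $\mathcal{I}$ is the ideal of $X\setminus U$. This proves surjectivity.
\end{proof}

\begin{prop}\label{pgeneric}
Let $x$ be a generic point of a closed subset $Z$, and let $Z'$ run over the closed subsets of $Z$ that do not contain $x$. Taking stalks at $x$ gives a commutative diagram with exact rows
$$\xymatrix{
\bigcup_{Z'}\Cc^{\gr}_{Z'}\ar[r]\ar[d]_-{\iota} & \Cc^{\gr}_Z\ar[r]\ar[d]_-{\iota} & \Cc^{\gr}_{(x)}\ar[d]^-{\iota}\\
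\bigcup_{Z'}\Ph_{Z'}\ar[r] & \Ph_Z\ar[r] & \Ph_{(x)}.}$$
\end{prop}

\begin{proof}
The $\s$-functors $J_n$, $\iota$ and $\iota^!$ commute with stalks. If $M$ is supported on $Z$, then $M_x$ has finite length. Moreover $\kappa(x)$ is the stalk of the structure sheaf of the reduced closure of $x$. Thus the right hand horizontal arrows are well defined and their images generate. They kill the left hand terms, which are filtered unions of thick subcategories.

We apply Lemma \ref{lquot} to $Q=J_nM$ with the system of the $J_nM'$, and to $Q=\iota J_nM$ with the system of the $\iota J_nM'$. Here $M'$ is as in Lemma \ref{ldeligne}. Each $M/M'$ is supported on some $Z'$, so the cones lie in the left hand terms. By (\ref{eadj}), the required bijectivity is Lemma \ref{ldeligne} for $V=N_n$ with $N\in\Cc^{\gr}_Z$, and for $V=(\iota^!E)_n$ with $E\in\Ph_Z$. These complexes are bounded below by Lemma \ref{lbound} and (\ref{eshriek}).
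\end{proof}

\subsection{D\'evissage for phantoms}

\begin{prop}\label{ppoint}
For every $x\in X$, the map $\iota:K(\Cc^{\gr}_{(x)})\to K(\Ph_{(x)})$ is an equivalence.
\end{prop}

\begin{proof}
Put $\kappa=\kappa(x)$, $\bar S=S_x\otimes_{\OO_{X,x}}\kappa$ and $P=H^0(\bar S)$. The graded dg-algebra $\bar S$ is coconnective, so $P$ is its connective cover, and we have morphisms of graded algebras
$$P\longrightarrow \bar S\longleftarrow S_x.$$
Consider the following three $\s$-functors, defined on all graded modules:
\begin{itemize}
\item $L_1=\bar S\otimes_P-$, from $P$-modules to $\bar S$-modules;
\item $L_2$, the restriction of scalars from $\bar S$ to $S_x$;
\item $L_3=\iota$, from $S_x$-modules to filtered $\A_x$-modules.
\end{itemize}
Each $L_i$ has a right adjoint $R_i$. The $\s$-functor $R_1$ is restriction of scalars. The weight $n$ part of $R_2W=\RHom_{S_x}(\bar S,W)$ is $\RHom_{\OO_{X,x}}(\kappa,W_n)$. Finally $R_3=\iota^!$. We call a filtered module coconnective if all its steps are. Then all three right adjoints preserve coconnective objects.

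We claim that, for $V$ coconnective, $L_iV$ is coconnective and the unit $V\to R_iL_iV$ is bijective on $H^0$.

For $i=1$, the cone of the unit is $(\tau_{\geq1}\bar S)\otimes_PV$. It is a sequential colimit of finite extensions of the complexes $H^j(\bar S)\otimes_PV[-j]$, with $j\geq1$. As $H^j(\bar S)$ is flat over $P$, these lie in degrees $\geq1$. This gives the claim.

For $i=2$, the $\s$-functor $L_2$ does not change the underlying complex. The counit identifies $H^0\RHom_{\OO_{X,x}}(\kappa,V_n)$ with the part of $H^0(V_n)$ killed by the maximal ideal. This is all of $H^0(V_n)$, since $V$ is an $\bar S$-module. The unit is a section of the counit, so it is bijective on $H^0$.

For $i=3$, the steps of $\iota V$ are the $V_n$. By (\ref{eshriek}), the cone of the unit is $V_{n+1}[-1]$ in weight $n$, which lies in degrees $\geq1$. The claim is proved.

If an exact $\s$-functor $R$ preserves coconnective objects, then $H^0(RW)=H^0(R(H^0W))$ for $W$ coconnective. Hence the claim passes to the composites
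$$\Phi=L_2L_1,\qquad \Psi=L_3L_2L_1.$$
Let $V'$ and $V$ be ordinary graded $P$-modules, and let $R$ be the right adjoint of $\Phi$. Then $R\Phi V$ is coconnective with $H^0=V$, and therefore
$$\mathrm{Map}(\Phi V',\Phi V)\simeq\mathrm{Map}(V',R\Phi V)\simeq\mathrm{Map}(V',V).$$
The same holds for $\Psi$.

Let $\E$ be the $\s$-category of perfect graded $P$-modules. Since $P$ is left noetherian of finite global dimension, $\E$ has a bounded t-structure, whose heart is the noetherian category of finitely generated graded $P$-modules. The $\s$-functor $\Phi$ sends the free module on a generator of weight $n$ to $J_n\kappa$. Hence $\Phi$ and $\Psi$ restrict to $\s$-functors $\E\to\Cc^{\gr}_{(x)}$ and $\E\to\Ph_{(x)}$ whose images generate. By Theorem \ref{tbl} both are $K$-equivalences. Since $\Psi=\iota\Phi$, so is $\iota$.
\end{proof}

\begin{thm}\label{tdev}
The map $\iota:K(\Cc^{\gr})\to K(\Ph)$ is an equivalence.
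\end{thm}

\begin{proof}
We show by noetherian induction that $K(\Cc^{\gr}_Z)\to K(\Ph_Z)$ is an equivalence for every closed $Z\subset X$. This is trivial if $Z$ is empty. Otherwise choose a generic point $x$ of $Z$, and apply $K$ to the diagram of Proposition \ref{pgeneric}. The left vertical map is a filtered colimit of equivalences, by induction. The right one is an equivalence by Proposition \ref{ppoint}. Hence so is the middle one.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{tmain}
Let $\A$ be a fibrewise regular filtered algebra on $X$. Then $M\mapsto\A^u\otimes_{\OO_X}M$ induces an equivalence
$$G(X)\simeq K(\Cc).$$
\end{thm}

\begin{proof}
Proposition \ref{pforget} and Theorem \ref{tdev} give a fibre sequence
$$K(\Cc^{\gr})\xrightarrow{\ \iota\ }K(\Cc^{\fil})\longrightarrow K(\Cc).$$
By Proposition \ref{psod}, the $i$-th homotopy group of each of the first two terms is $G_i(X)[q,q^{-1}]$. By (\ref{econe}) and additivity, $\iota$ acts as multiplication by $1-q$. This map is injective, and the summand $G_i(X)q^0$ maps isomorphically onto its cokernel. On that summand the map to $K_i(\Cc)$ is induced by $(I_0M)^u=IM$.
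\end{proof}

\section{The $K$-theory of crystals}

In this section we prove Theorem A, and the first assertion of Theorem C.

\subsection{$G$-coherent crystals}

We recall what we need from \cite{tv}. A derived foliation $\F$ on $X$ is given by a sheaf of graded mixed cdga's $\DR(\F)$. Its underlying graded algebra is $\Sym_{\OO_X}(\LL_\F[1])$, where $\LL_\F$ is perfect and connective. We write $\T_\F$ for the dual of $\LL_\F$. There is a canonical morphism $\DR(X)\to\DR(\F)$, which gives $a:\LL_X\to\LL_\F$ in weight one.

A quasi-coherent crystal is a graded mixed $\DR(\F)$-module $E$ which is free, as a graded module, on the quasi-coherent complex $E(0)$. The $\s$-category $\QCoh(\F)$ of these objects is equivalent to that of quasi-coherent $\D_\F$-modules, and the underlying $\OO_X$-module of $E$ is $E(0)$ \cite[Thm.~3.2.1, Rmk.~3.3.1]{tv}. The filtration of $\D_\F^{\fil}$ starts with $\OO_X$ in weight $0$, and
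$$\Gr(\D_\F^{\fil})\simeq\Sym_{\OO_X}(\T_\F)$$
as graded algebras \cite[\S 3.1]{tv}.

\begin{lem}\label{lreg}
The filtered algebra $\D_\F^{\fil}$ is fibrewise regular.
\end{lem}

\begin{proof}
The complex $\T_\F$ has tor-amplitude in degrees $\geq0$, being dual to a connective perfect complex. So does $\Sym^n(\T_\F)$, which is a direct summand of $\T_\F^{\otimes n}$. This gives condition (1).

For $x\in X$, put $H=H^*(\T_\F\otimes\kappa(x))$. The cohomology of the fibre of $\Sym_{\OO_X}(\T_\F)$ at $x$ is $\Sym(H^0)\otimes_{\kappa(x)}\Sym(H^{>0})$. Thus $P_x=\Sym(H^0)$ is a polynomial ring in finitely many variables, and all the cohomology modules are free over it.
\end{proof}

From now on we take $\A=\D_\F^{\fil}$, so that $I=\Ind_\F$. By \cite[Prop.~5.2.2]{tv}, the categories of compact crystals and of compact filtered crystals are
$$\Coh(\F)=\Cc(\Perf(X)),\qquad \Coh^{\fil}(\F)=\Cc^{\fil}(\Perf(X)).$$

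\begin{df}
The $\s$-category of \emph{$G$-coherent crystals} is
$$\GCoh(\F):=\Cc(\Db(X))\subset\QCoh(\F).$$
\end{df}

If $\OO_X$ has bounded cohomology, for instance if $X$ is quasi-smooth, then $\Coh(\F)\subset\GCoh(\F)$. If $X$ is smooth the two coincide. Theorem \ref{tmain} and Lemma \ref{lreg} now give Theorem A.

\begin{thm}\label{tA}
For every derived foliation $\F$ on a derived scheme $X$, the map
$$\Ind_\F:G(X)\longrightarrow K(\GCoh(\F))$$
is an equivalence.
\end{thm}

We denote its inverse by $\tau_\F$. In degree zero it is a characteristic class, in the following sense.

\begin{cor}\label{ctau}
Every $E\in\GCoh(\F)$ is the underlying object of some $E^{\fil}\in\Cc^{\fil}$. For any such choice, the complex $\OO_X\otimes_{\Sym(\T_\F)}\Gr(E^{\fil})$, with its weights forgotten, lies in $\Db(X)$, and its class is $\tau_\F(E)$.
\end{cor}

\begin{proof}
By Proposition \ref{pforget}, the essential image of $\Cc^{\fil}$ is a stable subcategory generating $\GCoh(\F)$. It contains all the $\Ind_\F(M)$, so it is everything by Theorems \ref{tA} and \ref{tth}. The exact $\s$-functor $\OO_X\otimes_{\Sym(\T_\F)}\Gr(-)$ sends $I_nM$ to $M$. This gives the last assertions, since the $I_nM$ generate both $\Cc^{\fil}$ and its group $K_0$.
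\end{proof}

\subsection{Foliations transverse to the singularities}

In this subsection $X$ is quasi-smooth. The sheaf $\mathcal{H}^1(\T_X)$ is then supported on the locus where $X$ is not smooth.

\begin{df}
A derived foliation $\F$ on $X$ is \emph{transverse to the singularities} if the morphism of sheaves $\mathcal{H}^1(\T_\F)\to\mathcal{H}^1(\T_X)$ is surjective.
\end{df}

\begin{ex}\label{etrans}
Let $g:X\to Y$ be a morphism to a smooth variety, and let $\Gc$ be a derived foliation on $Y$. The tangent complex of $g^*\Gc$ is $\T_X\times_{g^*\T_Y}g^*\T_\Gc$. Since $\mathcal{H}^1(g^*\T_Y)=0$, the foliation $g^*\Gc$ is transverse to the singularities. This covers the foliation by the fibres of $g$, and, for $Y=\Spec k$, the tautological foliation $*_X$.
\end{ex}

Locally we have $X=\Spec A$, where $A=R[\xi_1,\dots,\xi_c]$ is the Koszul algebra on elements $f_1,\dots,f_c$ of a smooth $k$-algebra $R$.

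\begin{lem}\label{lretract}
Let $X=\Spec A$ be of this form, and let $\F$ be transverse to the singularities. For every $E\in\QCoh(\F)$, the $A$-module $E(0)$ is a retract of $A\otimes_RE(0)$.
\end{lem}

\begin{proof}
Write $V=E(0)$. The dg-module $\Omega_A$ of K\"ahler differentials represents $\LL_X$. Let $\mathfrak{d}$ be the kernel of $A\otimes_kA\to A$, and put $\mathcal{J}=(A\otimes_kA)/\mathfrak{d}^2$. The Atiyah class $\mathrm{at}:V\to\Omega_A\otimes_AV[1]$ is the boundary of the extension
\begin{equation}\label{ejet}
\Omega_A\otimes_AV\longrightarrow \mathcal{J}\otimes_AV\longrightarrow V.
\end{equation}

Restrict $E$ along $\DR(X)\to\DR(\F)$, and represent it by a strict graded mixed module over $\Sym_A(\Omega_A[1])$. Multiplication gives a map $\mu:\Omega_A\otimes_AV\to E(1)[-1]$. As $E$ is a crystal, $E(1)[-1]\simeq\LL_\F\otimes_AV$, and $\mu$ is identified with $a\otimes\mathrm{id}$. The mixed structure $\epsilon:V\to E(1)[-1]$ satisfies the Leibniz rule. Therefore $b\otimes v\mapsto b\,\epsilon(v)$ defines an $A$-linear morphism of complexes on $\mathcal{J}\otimes_AV$, which extends $\mu$ up to sign. It follows that
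\begin{equation}\label{eat}
(a\otimes\mathrm{id})\circ\mathrm{at}=0.
\end{equation}

Let $A_j\subset A$ be the subalgebra generated by $R$ and the $\xi_l$ with $l\neq j$. The projection $\partial_j:\Omega_A\to\Omega_{A/A_j}\simeq A[1]$ is an element of $H^1(X,\T_X)$. By transversality, and since $X$ is affine, it factors through $a$. So (\ref{eat}) shows that the push-out of (\ref{ejet}) along $\partial_j$ splits.

Put $B_j=A\otimes_{A_j}A$. The kernel of $B_j\to A$ is generated by the odd element $\xi_j\otimes1-1\otimes\xi_j$, and thus has square zero. Hence the middle term of our push-out is $B_j\otimes_AV$, and $V$ is a retract of $B_j\otimes_AV$ for every $j$. Using this for $j=1,\dots,c$ in turn, we see that $V$ is a retract of
$$B_1\otimes_A\cdots\otimes_AB_c\otimes_AV\simeq(A\otimes_RA)\otimes_AV\simeq A\otimes_RV.$$
The first equivalence holds because $A$ is the tensor product over $R$ of the algebras $R[\xi_j]$.
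\end{proof}

\begin{thm}\label{ttrans}
Let $X$ be quasi-smooth and let $\F$ be transverse to the singularities. Then $\Coh(\F)=\GCoh(\F)$. Consequently $K(\Coh(\F))\simeq G(X)$, and $\Ind_\F:K(X)\to K(\Coh(\F))$ is identified with the Cartan map.
\end{thm}

\begin{proof}
We must show that $\Ind_\F(M)$ is compact for every $M\in\Db(X)$. By adjunction, this means that for every family of crystals $E_\alpha$, with $V_\alpha=E_\alpha(0)$, the map
\begin{equation}\label{esum}
\bigoplus_\alpha\RHom_X(M,V_\alpha)\longrightarrow\RHom_X\Big(M,\bigoplus_\alpha V_\alpha\Big)
\end{equation}
is an equivalence. A principal open subset of a chart as in Lemma \ref{lretract} is again such a chart. By Mayer-Vietoris we may therefore assume that $X=\Spec A$ is one.

By the lemma, (\ref{esum}) is a retract of the same map for the family $A\otimes_RV_\alpha$. The self-duality of the Koszul complex gives $A\otimes_RV\simeq\RHom_R(A,V)[c]$, and hence
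$$\RHom_A(M,A\otimes_RV)\simeq\RHom_R(M,V)[c].$$
The right hand side commutes with direct sums in $V$, because $M$ is perfect over the regular ring $R$. So (\ref{esum}) is an equivalence. The remaining assertions follow from Theorem \ref{tA}.
\end{proof}

\section{Good filtrations and characteristic cycles}

In this section we reduce the existence and the uniqueness of characteristic cycles to properties of a single homomorphism, and we complete the proofs of Theorems B and C.

\subsection{The two obstructions}

We recall the definitions of \cite[\S 5]{tv}. A \emph{good filtration} on $E\in\Coh(\F)$ is an object $E^{\fil}\in\Coh^{\fil}(\F)$ together with an equivalence $(E^{\fil})^u\simeq E$. A \emph{finite cell} crystal is one built from the $\Ind_\F(M)$, with $M$ perfect, by shifts and cones alone. Such a crystal has a good filtration \cite[Prop.~5.2.5]{tv}.

Let $\pi:T^*\F\to X$ be the cotangent stack and $s$ its zero section. The graded module $\Gr(E^{\fil})$ defines a perfect complex on $T^*\F$, whose class is $Ch(E^{\fil})\in K_0(T^*\F)$. For $E^{\fil}=I_nM$ this complex is $\pi^*M$. A \emph{phantom} is a good filtration on the zero crystal. We denote by $\mathrm{Ph}(\F)\subset K_0(T^*\F)$ the subgroup generated by the characteristic cycles of phantoms, so that
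$$K_0^{red}(T^*\F)=K_0(T^*\F)/\mathrm{Ph}(\F).$$

\begin{prop}\label{pobs}
Let $\F$ be a derived foliation on any derived scheme $X$, and let
$$\gamma:K_0(X)\longrightarrow K_0(\Coh(\F))$$
be induced by $\Ind_\F$.
\begin{enumerate}
\item For $E\in\Coh(\F)$ the following are equivalent: $E$ has a good filtration; $[E]$ lies in the image of $\gamma$; $E$ is a finite cell crystal.
\item The pull-back $\pi^*$ induces an isomorphism $\ker(\gamma)\simeq\mathrm{Ph}(\F)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{psod}, $K_0(\Coh^{\fil}(\F))=K_0(X)[q,q^{-1}]$. Let $\rho$ be the evaluation at $q=1$. By checking on the objects $I_nM$ we find, for all $E^{\fil}\in\Coh^{\fil}(\F)$,
\begin{equation}\label{erho}
[(E^{\fil})^u]=\gamma\rho[E^{\fil}],\qquad Ch(E^{\fil})=\pi^*\rho[E^{\fil}].
\end{equation}

(1) If $E$ has a good filtration, then $[E]$ is in the image of $\gamma$ by (\ref{erho}). If $[E]$ is in this image, then $E$ is a finite cell crystal by Theorem \ref{tth}. The remaining implication was recalled above.

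(2) By Proposition \ref{pforget}, the phantoms are the objects of $\Ph(\Perf(X))$, and the sequence
$$K_0(\Ph(\Perf(X)))\longrightarrow K_0(X)[q,q^{-1}]\xrightarrow{\ \gamma\rho\ }K_0(\Coh(\F))$$
is exact. As $\rho$ is surjective, it maps the kernel of $\gamma\rho$ onto $\ker(\gamma)$. Thus $\mathrm{Ph}(\F)=\pi^*\ker(\gamma)$ by (\ref{erho}). Finally $\pi^*$ is injective, since $s^*\pi^*=\mathrm{id}$.
\end{proof}

\subsection{Existence and independence of good filtrations}

\begin{thm}\label{tB}
Let $\F$ be a derived foliation on a smooth variety $X$.
\begin{enumerate}
\item Every coherent crystal is a finite cell crystal and has a good filtration.
\item We have $K_0^{red}(T^*\F)=K_0(T^*\F)$.
\item For every good filtration $E^{\fil}$ on $E$, we have $Ch(E^{\fil})=\pi^*\tau_\F(E)$. In particular $s^*Ch:K_0(\Coh(\F))\to K_0(X)$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{tA}, $\gamma$ is bijective with inverse $\tau_\F$. Apply Proposition \ref{pobs} and (\ref{erho}).
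\end{proof}

\begin{thm}\label{tC}
Let $X$ be quasi-smooth and let $\F$ be transverse to the singularities. A coherent crystal $E$ has a good filtration if and only if $\tau_\F(E)$ lies in the image of $K_0(X)\to G_0(X)$. Every element of $G_0(X)$ is of the form $\tau_\F(E)$, and
$$\mathrm{Ph}(\F)\simeq\ker\big(K_0(X)\to G_0(X)\big).$$
\end{thm}

\begin{proof}
By Theorem \ref{ttrans}, $\tau_\F$ identifies $K_0(\Coh(\F))$ with $G_0(X)$, and $\gamma$ with the Cartan map. Every class in the Grothendieck group of a stable $\s$-category is the class of an object. Now apply Proposition \ref{pobs}.
\end{proof}

\section{GRR without good filtrations}

\subsection{The GRR formula}

Let $f=(g,u):(X,\F)\to(Y,\Gc)$ be a morphism of derived schemes with derived foliations. Assume that $g$ is proper and quasi-smooth, of relative dimension $d$. The direct image $f_!:\QCoh(\F)\to\QCoh(\Gc)$ of \cite[\S 4.1]{tv} is the left adjoint of the pull-back. By \cite[Prop.~4.1.4 and \S 4.2]{tv} it satisfies
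\begin{equation}\label{epush}
f_!\circ\Ind_\F\simeq\Ind_\Gc\circ g_!,\qquad\text{where } g_!(M)=g_*(M\otimes\omega_{X/Y})[d].
\end{equation}

\begin{thm}\label{tgrr}
The $\s$-functor $f_!$ preserves $G$-coherent crystals, and the square of spectra
$$\xymatrix{
K(\GCoh(\F))\ar[r]^-{\tau_\F}\ar[d]_-{f_!} & G(X)\ar[d]^-{g_!}\\
K(\GCoh(\Gc))\ar[r]_-{\tau_\Gc} & G(Y)}$$
commutes. If $X$ and $Y$ are smooth, then every coherent crystal $E$ satisfies
$$Ch(f_!E)=f_!Ch(E)\quad\text{in } K_0(T^*\Gc),$$
where the push-forward on the right is that of \cite[\S 6.1]{tv}.
\end{thm}

\begin{proof}
As $g$ is proper, $g_!$ sends $\Db(X)$ to $\Db(Y)$. So (\ref{epush}) shows that $f_!$ preserves $G$-coherence. We obtain the square from (\ref{epush}) by inverting the equivalences of Theorem \ref{tA}. In the smooth case, Theorem \ref{tB} shows that $E$ has a good filtration and that $K_0^{red}(T^*\Gc)=K_0(T^*\Gc)$. The last formula then follows from \cite[Thm.~6.1.1]{tv}.
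\end{proof}

Taking $Y=\Spec k$ gives the following formula. It applies to all coherent crystals, including those that have no good filtration.

\begin{cor}
Let $X$ be proper and quasi-smooth of virtual dimension $d$, and let $\F$ be any derived foliation on $X$. For every coherent crystal $E$, the foliated cohomology $f_!(E)$ has Euler characteristic
$$\chi(f_!E)=(-1)^d\,\chi(X,\tau_\F(E)\otimes\omega_X).$$
\end{cor}

\section{Examples and applications}

\subsection{Singular foliations on smooth varieties}

Let $X$ be a smooth variety. By Theorem \ref{tA}, every morphism $\F\to\Gc$ of derived foliations on $X$ induces an equivalence $K(\Coh(\F))\simeq K(\Coh(\Gc))$. For example, let $g:X\to Y$ be a morphism of smooth varieties, with arbitrarily singular fibres. Then the dg-algebra $\D_{X/Y}$ of relative differential operators has the same $K$-theory as $\OO_X$ and as $\D_X$.

On affine space we get a syzygy theorem.

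\begin{cor}
For any derived foliation $\F$ on $\mathbb{A}^n$, every perfect $\D_\F$-module is built from finitely many shifts of $\D_\F$ by taking cones, without retracts.
\end{cor}

\begin{proof}
The object $\D_\F$ generates $\Coh(\F)$, and its class generates the group $K_0(\Coh(\F))\simeq K_0(\mathbb{A}^n)=\ZZ$. Apply Theorem \ref{tth}.
\end{proof}

On a proper variety we get an index formula for every coherent system of linear differential equations along the leaves.

\begin{cor}
Let $X$ be smooth and proper, let $E\in\Coh(\F)$, and let $V$ be a crystal which is perfect over $\OO_X$. The complex of solutions $\RHom_{\D_\F}(E,V)$ is perfect over $k$, and its Euler characteristic is
$$\int_X\mathrm{ch}\big((s^*Ch(E))^\vee\big)\,\mathrm{ch}(V)\,\mathrm{Td}(X).$$
\end{cor}

\begin{proof}
For $E=\Ind_\F(M)$ the complex of solutions is $\RHom_X(M,V)$, and this is the Hirzebruch-Riemann-Roch formula. The general case follows by additivity, since $E$ is a finite cell crystal by Theorem \ref{tB}.
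\end{proof}

\subsection{$\D$-modules on singular schemes}

We take $\F=*_X$, which is the setting of \cite[\S 7.1]{tv}. Theorem \ref{tC} applies, by Example \ref{etrans}.

\begin{ex}
For $X=\Spec k[z]/(z^2)$, the Cartan map is multiplication by $2$ on $\ZZ$. So $\D_X\otimes_{\OO_X}k$ is a coherent crystal with no good filtration, although the sum of two copies of it has one.
\end{ex}

\begin{ex}
Let $X$ be a normal local complete intersection, and let $D\subset X$ be a prime divisor which is not Cartier. One can take a line on the cone $xy=z^2$. The determinant on the smooth locus defines a homomorphism $G_0(X)\to\mathrm{Cl}(X)$. It sends perfect complexes into $\mathrm{Pic}(X)$, and it sends $\OO_D$ to the class of $D$. Hence the coherent crystal $\D_X\otimes_{\OO_X}\OO_D$ has no good filtration.
\end{ex}

\begin{ex}
Let $X$ be the nodal cubic $y^2z=x^2(x+z)$, and let $p\neq p'$ be two smooth rational points. The class $[\OO_p]-[\OO_{p'}]$ is non-zero in $K_0(X)$, because its determinant is non-trivial. It vanishes in $G_0(X)$, because it is the direct image of the zero class on the normalization $\mathbb{P}^1$. So $\mathrm{Ph}(*_X)\neq0$, and passing to the reduced group $K_0^{red}(T^*X)$ is necessary here.
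\end{ex}

\subsection{A characterization of smoothness}\label{snil}

Let $\F_n$ be the abelian foliation on $X$ with $\T_{\F_n}=\OO_X^n$. By \cite[Ex.~3.1.2]{tv}, $\D_{\F_n}$ is a polynomial algebra over $\OO_X$, so $\Coh(\F_n)=\Perf(X\times\mathbb{A}^n)$. The $K$-theory of $\Coh(\F_n)$ therefore contains the nil-terms of $X$. This leads to a converse of the smooth case of Theorem A.

\begin{cor}
An affine quasi-smooth derived scheme $X$ is smooth if and only if $\Ind_\F:K(X)\to K(\Coh(\F))$ is an equivalence for every derived foliation $\F$ on $X$.
\end{cor}

\begin{proof}
One direction is Theorem \ref{tA}. For the converse we first take $\F=*_X$. Theorem \ref{ttrans} shows that $K_0(X)\to G_0(X)$ is surjective.

Let $\eta$ be a generic point of $X$. The alternating sum of lengths at $\eta$ is a surjection $G_0(X)\to\ZZ$. On perfect complexes its values are multiples of $\chi(\OO_{X,\eta})$, so this number is non-zero. Now $\OO_{X,\eta}$ is a Koszul complex on $c$ elements of a regular local ring of some dimension $e\leq c$, and its Euler characteristic vanishes when $e<c$ \cite[Ch.~IV]{se}. Thus $e=c$ at every generic point. The local equations of $X$ are then regular sequences, and $X$ is an ordinary scheme.

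Next we take $\F=\F_n$, which shows that $K(X)\simeq K(X\times\mathbb{A}^n)$ for all $n$. In characteristic zero, an affine scheme of finite type with this property is regular, by the theorem of Corti\~nas, Haesemeyer and Weibel \cite{chw}.
\end{proof}

\end{document}
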